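\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}{Question}

\DeclareMathOperator{\cl}{cl}
\newcommand{\restr}{\upharpoonright}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\title{Weak CH and compact S-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $2^{\aleph_0}<2^{\aleph_1}$ is consistent with there being no compact S-spaces. In our model no compact space of countable tightness contains an S-space, every countably compact Tychonoff space of countable spread is compact and perfectly normal, and every compact space with a hereditarily normal square is metrizable.
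\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the weak continuum hypothesis $2^{\aleph_0}<2^{\aleph_1}$ is compatible with the following principle.

\begin{list}{$\circledcirc$}{\setlength{\leftmargin}{.5in}\setlength{\rightmargin}{.5in}}
\item If $Z$ is a countably compact Tychonoff space with no uncountable free sequence, then every non-Lindel\"of subspace of $Z$ has an uncountable discrete subspace.
\end{list}

There are two reasons to want such a model.
\begin{itemize}
\item The principle $\circledcirc$ rules out compact S-spaces. So the question of whether $2^{\aleph_0}<2^{\aleph_1}$ implies the existence of a compact S-space has a negative answer. This was previously known only for first countable spaces.
\item The inequality $2^{\aleph_0}<2^{\aleph_1}$ turns hereditary normality into a bound on discrete subspaces, and $\circledcirc$ turns that bound into the hereditary Lindel\"of property.
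\end{itemize}

Here is the background. Juh\'asz, Kunen and Rudin \cite{JKR} built a compact S-space from {\sf CH}, and Todor\v{c}evi\'c \cite[Chapter 2]{To} showed that $\mathfrak b=\aleph_1$ is enough. In the other direction, Szentmikl\'ossy \cite{Sz} proved from ${\sf MA}_{\aleph_1}$ that no compact space of countable tightness contains an S-space. Compact S-spaces also fail to exist in the ${\sf PFA}(S)[S]$ models (see \cite{Ta,DT}) and in the large continuum models of Dow and Shelah \cite{DSh}. To our knowledge, every model known to have no compact S-spaces satisfies $2^{\aleph_0}=2^{\aleph_1}$. The closest earlier result is due to Eisworth, Nyikos and Shelah \cite{ENS}: it is consistent with $2^{\aleph_0}<2^{\aleph_1}$ that every locally compact \emph{first countable} space of countable spread is hereditarily Lindel\"of. We remove first countability and obtain the full conclusion of Szentmikl\'ossy's theorem, together with the countably compact case.

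We recall the terms involved. Compact and locally compact spaces are assumed to be Hausdorff, and normal spaces to be $T_1$.

\begin{definition}
Let $Z$ be a topological space.
\begin{enumerate}
\item $Z$ is an \emph{S-space} if it is regular and hereditarily separable but not hereditarily Lindel\"of.
\item $Z$ has \emph{countable spread} if all its discrete subspaces are countable.
\item A sequence $\langle z_\xi:\xi<\omega_1\rangle$ in $Z$ is \emph{free} if for each $\delta$ the sets $\{z_\xi:\xi<\delta\}$ and $\{z_\xi:\xi\geq\delta\}$ have disjoint closures.
\item $Z$ is \emph{Fr\'echet} if each point in the closure of a set is the limit of a sequence from that set.
\end{enumerate}
\end{definition}

A free sequence is discrete. A compact space of countable tightness has no uncountable free sequence, as one sees by considering a complete accumulation point. The next proposition shows what our model achieves.

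\begin{proposition}\label{power}
Assume $\circledcirc$.
\begin{enumerate}
\item No compact space of countable tightness contains an S-space. A space of countable spread that is locally compact, or countably compact and Tychonoff, is hereditarily Lindel\"of. In the second case it is compact and perfectly normal.
\item If $2^{\aleph_0}<2^{\aleph_1}$, then every separable hereditarily normal space that is locally compact or countably compact is hereditarily Lindel\"of.
\item If $2^{\aleph_0}<2^{\aleph_1}$, then every compact space with a hereditarily normal square is metrizable.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from the preceding remarks; for locally compact spaces, pass to the one-point compactification. For (2), a discrete subspace of a separable hereditarily normal space is closed in some open subspace. That subspace is separable and normal, so the discrete set is countable by Jones's Lemma. Now apply (1).

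For (3), let $K$ be compact with $K^2$ hereditarily normal. By Kat\v{e}tov \cite{Ka}, $K$ is perfectly normal, hence first countable and hereditarily Lindel\"of. If $K$ is separable, then $K^2$ is hereditarily Lindel\"of by (2). Then the diagonal is a $G_\delta$, and $K$ is metrizable.

Suppose $K$ is not separable. Take a continuous $\in$-chain $\langle M_\delta:\delta<\omega_1\rangle$ of countable elementary submodels containing $K$. In $M_{\delta+1}$ choose a point $x_\delta$ and a continuous $f_\delta:K\to[0,1]$ such that $f_\delta(x_\delta)=1$ and $f_\delta$ vanishes on $K\cap M_\delta$. Every nonempty open set belonging to $M_\delta$ meets $K\cap M_\delta$. So by compactness there is $y_\delta\in\cl(K\cap M_\delta)$ with $f(y_\delta)=f(x_\delta)$ for all continuous real functions $f\in M_\delta$. Put
\[
d_\delta=(x_\delta,y_\delta),\qquad O_\delta=\{(x,y):f_\delta(x)>1/2>f_\delta(y)\}.
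\]
Then $d_\gamma\in O_\delta$ if and only if $\gamma=\delta$. Hence the points $d_\delta$ form a closed discrete subset of the normal space $\bigcup_\delta O_\delta$. Let $\{O(\delta,n):n<\omega\}$ be a base of open neighborhoods of $d_\delta$ inside $O_\delta$.

We now use a separation argument of Devlin, Shelah and Taylor \cite{DS,Tay}. For $c:\delta\to2$ and $n:\delta\to\omega$, let $F(c,n)=1$ if $d_\delta$ is in the closure of $\bigcup\{O(\gamma,n(\gamma)):c(\gamma)=0\}$, and let $F(c,n)=0$ otherwise. The weak diamond principle, which follows from $2^{\aleph_0}<2^{\aleph_1}$ by \cite{DS}, gives $g:\omega_1\to2$ such that $\{\delta:F(c\restr\delta,n\restr\delta)=g(\delta)\}$ is stationary for all $c:\omega_1\to2$ and $n:\omega_1\to\omega$. By normality, choose $n$ so that $O(\gamma,n(\gamma))$ and $O(\delta,n(\delta))$ are disjoint whenever $g(\gamma)\neq g(\delta)$. Let $S$ be the stationary set obtained for $c=g$ and this $n$.

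If $\delta\in S$, then $g(\delta)=1$ is impossible by the choice of $n$. So $g(\delta)=0$, and $d_\delta$ is not in the closure of $\bigcup_{\gamma<\delta}O(\gamma,n(\gamma))$. The points $d_\delta$ for $\delta\in S$ therefore have pairwise disjoint open neighborhoods $A_\delta\times B_\delta$. Each $B_\delta$ meets $K\cap M_\delta$, so by pressing down, uncountably many $B_\delta$ share a point. The corresponding sets $A_\delta$ are pairwise disjoint, which is impossible in a hereditarily Lindel\"of space.
\end{proof}

Statement (3) is the positive answer to Kat\v{e}tov's problem. It fails under {\sf CH} \cite{GN}, and Larson and Todor\v{c}evi\'c \cite{LT} proved it consistent in a model of $2^{\aleph_0}=2^{\aleph_1}$. The proof above needs (2) only for first countable compact spaces, so it also shows that (3) holds in the model of \cite{ENS}.

Our main tool comes from the work of Dow and Eisworth on the Moore--Mr\'owka problem \cite{DE}. They force with the separable closed sets accumulating at a given point, and so adjoin a maximal filter that converges to the point and has a base of separable sets. We do this for $2^{\aleph_1}$ spaces at once, and extend their maximality argument to a dichotomy for products of the generic filters (Lemma~\ref{dichotomy}).

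We then shoot sequences through the filters, using a forcing with promises in the tradition of \cite{AT,Ei}. The simultaneous form of that forcing, the treatment of isomorphic models, and the restriction to a well-behaved (``safe'') family of coordinates are modelled on \cite{ENS}. In that paper the filters have separable bases because the spaces have no uncountable free sequences, and the forcing adds a free sequence. This would not help us, since we apply the forcing to auxiliary spaces whose free sequences say nothing about $Z$. We need sequences that converge to a prescribed point at infinity while their initial segments stay away from it, and the generic filters provide them.

\section{Bad pairs}

We begin by reducing $\circledcirc$ to combinatorics. As usual, $a\subseteq^*A$ means that $a\setminus A$ is finite. Initial segments of $\omega_1$-sequences are always proper.

\begin{definition}
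A \emph{family} is a nonempty collection $\A$ of at most $\aleph_1$ countable subsets of $\omega_1$ that is closed under finite unions.
\begin{enumerate}
\item $\A^\perp$ is the ideal of countable $a\subseteq\omega_1$ that meet each member of $\A$ in a finite set.
\item A set $Y\subseteq\omega_1$ is \emph{$\A$-tall} if it has no infinite subset in $\A^\perp$, and $Y\setminus A$ is infinite for all $A\in\A$.
\item A sequence $\langle a_\xi:\xi<\omega_1\rangle$ of countably infinite subsets of $\omega_1$ is \emph{$\A$-free} if
\begin{enumerate}
\item for each $A\in\A$, the set $a_\xi\cap A$ is finite for all but countably many $\xi$, and
\item for each $\delta<\omega_1$ there is $A\in\A$ with $a_\xi\subseteq^*A$ for all $\xi<\delta$.
\end{enumerate}
\end{enumerate}
\end{definition}

Let $(\dagger)$ be the statement that every family $\A$ satisfies both of the following.
\begin{itemize}
\item[$(\dagger_1)$] If there is an $\A$-tall set, then there is an $\A$-free sequence.
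\item[$(\dagger_2)$] Either there is an $\A$-free sequence, or some uncountable $E\subseteq\omega_1$ meets each member of $\A$ in a finite set.
\end{itemize}

\begin{proposition}\label{reduction}
The statement $(\dagger)$ implies $\circledcirc$. It also implies that compact spaces of countable tightness and character at most $\aleph_1$ are Fr\'echet.
\end{proposition}

\begin{proof}
Let $Z$ be countably compact and Tychonoff, with no uncountable free sequence. Suppose we are given distinct points $y_\beta\in Z$ for $\beta<\theta$, where $\theta\leq\omega_1$, and continuous maps $f_\alpha:Z\to[0,1]$ for $\alpha<\omega_1$, such that each set
\[
A(\alpha,n)=\{\beta<\theta:f_\alpha(y_\beta)>2^{-n}\}
\]
is countable. Let $\A$ consist of the finite unions of these sets. We claim that there is no $\A$-free sequence.

Suppose $\langle a_\xi:\xi<\omega_1\rangle$ is one, and let $z_\xi$ be an accumulation point of $\{y_\beta:\beta\in a_\xi\cap\theta\}$. Given $\delta$, there are a finite set $s$ and an $n$ with $a_\xi\subseteq^*\bigcup_{\alpha\in s}A(\alpha,n)$ for all $\xi<\delta$. The function $f=\max_{\alpha\in s}f_\alpha$ satisfies $f(z_\xi)\geq2^{-n}$ for $\xi<\delta$, and $f(z_\xi)\leq2^{-n-1}$ for all sufficiently large $\xi$. So a subsequence of $\langle z_\xi:\xi<\omega_1\rangle$ of length $\omega_1$ is free, and the claim follows.

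A non-Lindel\"of subspace of $Z$ contains points $y_\alpha$ for $\alpha<\omega_1$ with $y_\alpha\notin\cl\{y_\beta:\beta>\alpha\}$. Choose $f_\alpha$ equal to $1$ at $y_\alpha$ and to $0$ at all later points. By the claim and $(\dagger_2)$, some uncountable $E$ meets each $A(\alpha,1)$ in a finite set. Then $\{y_\alpha:\alpha\in E\}$ is discrete.

For the second assertion, let $Z$ be compact and countably tight. It suffices to consider a point $z$ in the closure of a set $\{y_\beta:\beta<\omega\}$ that does not contain $z$. Let $\{U_\alpha:\alpha<\omega_1\}$ be a base at $z$, and choose $f_\alpha$ equal to $0$ at $z$ and to $1$ outside $U_\alpha$. No member of $\A$ almost contains $\omega$. By the claim and $(\dagger_1)$, some infinite $a\subseteq\omega$ belongs to $\A^\perp$. Then $\langle y_\beta:\beta\in a\rangle$ converges to $z$.
\end{proof}

We will translate families into first countable spaces with a point at infinity. \emph{No separation axioms are assumed for these auxiliary spaces.}

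\begin{definition}
Let $X$ be a first countable space with underlying set $\omega_1$. Let $\T$ be a collection of at most $\aleph_1$ nonempty closed sets that is closed under finite intersections and has empty intersection. A closed set is \emph{large} if it meets every member of $\T$. A sequence $\langle x_\xi:\xi<\omega_1\rangle$ \emph{escapes} if each $T\in\T$ contains $x_\xi$ for all but countably many $\xi$.

The pair $(X,\T)$ is \emph{relevant} if one of the following holds.
\begin{enumerate}
\item[(I)] $X$ is sequentially compact.
\item[(II)] Every large closed set contains an $\omega$-sequence that converges to all but countably many points of $X$.
\end{enumerate}
A relevant pair is \emph{bad} if every escaping sequence has an initial segment with large closure.
\end{definition}

The members of $\T$ play the role of closed neighborhoods of the point at infinity, and badness is countable tightness at that point. For each relevant pair we fix a decreasing base $\langle B(x,l):l<\omega\rangle$ of open neighborhoods at each point $x$. In forcing extensions, $X$ has the topology generated by these sets.

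\begin{lemma}\label{basic}
Let $(X,\T)$ be a bad pair.
\begin{enumerate}
\item If $F$ is large and $T\in\T$, then $F\cap T$ is large. The intersection of a decreasing $\omega$-sequence of large closed sets is large.
\item Every large closed set contains a separable large closed set.
\item After any countably closed forcing, it remains true that every escaping sequence has an initial segment with large closure.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $\T$ as $\{T_\xi:\xi<\omega_1\}$. The first part of (1) is clear. In case (I), the second part follows from sequential compactness. In case (II), it holds because all large closed sets, including the members of $\T$, are co-countable.

For (2), use (1) to pick $x_\xi\in F\cap\bigcap_{\eta\leq\xi}T_\eta$. This sequence escapes, so some initial segment has large closure.

For (3), take a name for an escaping sequence. Below any condition, build a decreasing sequence $\langle p_\xi:\xi<\omega_1\rangle$ such that $p_\xi$ decides the $\xi$th term, and also decides an index beyond which all terms lie in $T_\xi$. The decided terms form an escaping sequence in the ground model. Its first $\delta$ terms have large closure for some $\delta$, and $p_\delta$ forces the same about the name.
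\end{proof}

\begin{definition}
A relevant pair $(X,\T)$ is \emph{settled} for an open cover $\U$ of $X$ if there is an escaping sequence such that either
\begin{enumerate}
\item[(S1)] no initial segment has large closure, or
\item[(S2)] each initial segment is contained in a single member of $\U$.
\end{enumerate}
\end{definition}

The translation needs one more hypothesis, which Mathias reals will supply.

\begin{definition}
An \emph{$\A$-chain} is a decreasing sequence $c=\langle c_k:k<\omega\rangle$ of nonempty countable subsets of $\omega_1$ such that, for each $A\in\A$, some $c_k$ is contained in $A$ or disjoint from $A$. The family $\A$ is \emph{tame} if for every sequence $\langle c^n:n<\omega\rangle$ of $\A$-chains there are an infinite $L\subseteq\omega$ and a function $g\in\omega^\omega$ such that the sets
\begin{equation}\label{tame}
d_k=\bigcup\{c^n_{g(n)}:n\in L,\ n\geq k\}
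\end{equation}
form an $\A$-chain.
\end{definition}

\begin{proposition}\label{translate}
Assume {\sf CH}, and let $\A$ be a tame family. Consider a forcing extension with no new countable sequences of ground model elements. Suppose that in it, every relevant pair from the ground model is settled for every open cover from the ground model.
\begin{enumerate}
\item If the ground model has an $\A$-tall set, then the extension has an $\A$-free sequence.
\item The extension has either an uncountable $\A$-tall set or an uncountable set meeting each member of $\A$ in a finite set.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $Y$ be $\A$-tall, and let $X$ be the set of $\A$-chains that consist of infinite subsets of $Y$. Put
\[
B(c,k)=\{d\in X:d_l\subseteq c_k\text{ for some }l\}.
\]
If $d_l\subseteq c_k$, then $B(d,l)\subseteq B(c,k)$. So these sets form bases of open neighborhoods for a first countable topology. Given points $c^n\in X$, the chain $d$ in \eqref{tame} belongs to $X$, and $\langle c^n:n\in L\rangle$ converges to it. Thus $X$ is sequentially compact.

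For $A\in\A$ let $\hat A=\{c\in X:c_k\subseteq A\text{ for some }k\}$. This set is clopen, and $\widehat{A\cup A'}=\hat A\cup\hat A'$. To see that $\hat A\neq X$, choose distinct $y_n\in Y\setminus A$ and apply tameness to the constant chains with values $\{y_n\}$. The result is a point of $X\setminus\hat A$.

For $c\in X$ choose an infinite $a(c)\subseteq c_0$ that is almost contained in each $c_k$. If $c\in\hat A$ then $a(c)\subseteq^*A$, and otherwise $a(c)\cap A$ is finite. Since $Y$ is $\A$-tall, $\U=\{\hat A:A\in\A\}$ covers $X$. Each infinite $a\subseteq a(c)$ gives a different point $\langle a\cap c_k:k<\omega\rangle$ of $X$. So $|X|=\aleph_1$ by {\sf CH}, and we may identify $X$ with $\omega_1$. With $\T=\{X\setminus\hat A:A\in\A\}$, the pair $(X,\T)$ is relevant.

In the extension, let $\langle c^\xi:\xi<\omega_1\rangle$ witness that this pair is settled for $\U$. Under either (S1) or (S2), each initial segment lies in some $\hat A$. Since the sequence also escapes, $\langle a(c^\xi):\xi<\omega_1\rangle$ is $\A$-free.

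(2) We may assume that the ground model has no uncountable $\A$-tall set. Then every uncountable subset of $\omega_1$ in the ground model has an infinite subset in $\A^\perp$.

We first check that any countably many sets $a_n\in\A^\perp$ are almost contained in a single member of $\A^\perp$. We may take them infinite and increasing. Let $c^n_k$ be $a_n$ without its first $k$ elements in some enumeration of type $\omega$. These are $\A$-chains; let $d$ be as in \eqref{tame}. No $d_k$ is contained in a member of $\A$, so each $A\in\A$ is disjoint from some $d_k$. As $d_0\setminus d_k$ is contained in one of the $a_n$, it follows that $d_0\in\A^\perp$. Clearly $a_n\subseteq^*d_0$ for all $n$.

Using {\sf CH}, we can therefore choose a $\subseteq^*$-increasing sequence $\langle b_y:y<\omega_1\rangle$ in $\A^\perp$ such that $b_y\subseteq y$ and every member of $\A^\perp$ is almost contained in some $b_y$. Let $X$ be $\omega_1$, with $U$ open if and only if $b_y\subseteq^*U$ for all $y\in U$. The sets $\{y\}\cup(b_y\setminus u)$, for $u\subseteq b_y$ finite, are open and form a countable base at $y$. Let $\T$ consist of the final segments $\omega_1\setminus\gamma$ for $\gamma<\omega_1$. These are closed, and a closed set is large exactly when it is uncountable. Each infinite member of $\A^\perp$ converges to all sufficiently large $y$, so (II) holds.

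In the extension, take a sequence witnessing that $(X,\T)$ is settled for the cover by the sets $\{y\}\cup b_y$. Its range $E$ is uncountable. Under (S1), $E$ has no infinite subset in $\A^\perp$, so it is $\A$-tall. Under (S2), every countable subset of $E$ is in $\A^\perp$, so $E\cap A$ is finite for all $A\in\A$.
\end{proof}

\section{Adjoining many filters}

There may be $2^{\aleph_1}$ bad pairs, and our iteration will have only $\aleph_2$ steps. We must therefore treat all the pairs at once while keeping control of the chain condition.

Let $\RR$ be a forcing notion. By \emph{twins} for $\RR$ we mean two countable elementary submodels $N,N'$ of a large $H(\chi)$, together with an isomorphism $h:N\to N'$ that is the identity on $N\cap N'$. Both models must contain $\RR$ and the parameters used to define it. We allow $N=N'$. An \emph{$N$-generic sequence} is a decreasing sequence $\langle p_n:n<\omega\rangle$ in $\RR\cap N$ that meets every dense open set in $N$.

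\begin{definition}
$\RR$ is \emph{twin proper} if for all twins $N,N',h$ and all $p\in\RR\cap N$, there is an $N$-generic sequence with $p_0=p$ such that $\{p_n,h(p_n):n<\omega\}$ has a lower bound.
\end{definition}

Taking $N=N'$ shows that such a forcing is totally proper. Hence it adds no countable sequences of ground model elements, and every countable subset of a generic filter has a lower bound in the filter \cite[\S1]{ENS}.

A twin proper forcing also satisfies Shelah's $\aleph_2$-p.i.c. That condition asks, for twins in a certain position, for an $(N,\RR)$-generic $q\leq p$ which forces that each $r\in\RR\cap N$ is in the generic filter if and only if $h(r)$ is; see \cite[\S1]{ENS}. The lower bound above is such a $q$, because it forces each of the two statements to be equivalent to ``$p_n\leq r$ for some $n$''.

We will use two simple facts about twins. First, $N$ and $N'$ have the same intersection $\delta$ with $\omega_1$, and $h$ fixes the countable ordinals in $N$ and the countable sets and sequences of them in $N$. Second, if $i\in N$ and $h(i)\in N$, then $h(i)=i$.

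In this section and the next, assume that {\sf CH} holds in $V$, and let $\langle(X_i,\T_i):i\in I\rangle$ list all bad pairs in $V$.

\begin{definition}
Let $\PP_i$ be the set of separable large closed subsets of $X_i$, ordered by inclusion. Let $\PP$ be the countable support product of the posets $\PP_i$.
\end{definition}

The poset $\PP_i$ is the forcing of \cite[\S3]{DE}, adapted to our setting. It has size at most $\aleph_1$ by {\sf CH}, and it is countably closed by Lemma~\ref{basic}.

\begin{lemma}
$\PP$ is countably closed and twin proper.
\end{lemma}

\begin{proof}
Countable closure passes to the product. Given twins, take any $N$-generic sequence starting at the given condition. An index in $N\setminus N'$ can occur only in the supports of the $p_n$, and an index in $N'\setminus N$ only in the supports of the $h(p_n)$. For $i\in N\cap N'$ in the support of $p_n$, the set $p_n(i)$ is the closure in $X_i$ of a countable set in $N$. So $h(p_n)(i)=p_n(i)$. A lower bound can now be chosen in each coordinate separately.
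\end{proof}

Let $G$ be $\PP$-generic over $V$, and let $G_i$ be the induced filter on $\PP_i$. Every countable subset of $G_i$ has a lower bound in $G_i$. By density, each $T\in\T_i$ contains a member of $G_i$.

\begin{definition}
Work in $V[G]$. For finite $s\subseteq I$ let $X^s=\prod_{i\in s}X_i$.
\begin{enumerate}
\item A \emph{box} is a product $\prod_{i\in s}W_i$ of nonempty open sets. A \emph{rectangle} is a product $\prod_{i\in s}F_i$ with $F_i\in G_i$.
\item A subset of $X^s$ is \emph{positive} if it meets every rectangle, and \emph{null} otherwise.
\item The set $s$ is \emph{independent} if every closed positive subset of $X^s$ contains a rectangle.
\item An index $j\notin s$ is \emph{dominated} by $s$ if there is a sequence $\langle(x_\xi,y_\xi):\xi<\omega_1\rangle$ in $X^s\times X_j$ such that
\begin{enumerate}
\item[(D1)] each rectangle contains $x_\xi$ for all but countably many $\xi$, and $\langle y_\xi:\xi<\omega_1\rangle$ escapes, and
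\item[(D2)] the boxes $W\subseteq X^s$ for which $\cl\{y_\xi:x_\xi\in W\}$ is not large have positive union.
\end{enumerate}
\end{enumerate}
\end{definition}

Rectangles are closed and separable, and the null sets form a $\sigma$-ideal. Countable subsets of $X_i$ are null, because $\bigcap\T_i=\emptyset$. We regard $X^\emptyset$ as a one-point space, so $\emptyset$ is independent.

The next lemma is the main step. The empty set dominates no index, so the case $s=\emptyset$ says that $G_j$ generates a maximal filter of closed sets. That case corresponds to the maximality argument of \cite[\S3]{DE}.

\begin{lemma}\label{dichotomy}
If $s$ is independent and $j\notin s$, then either $s\cup\{j\}$ is independent or $j$ is dominated by $s$.
\end{lemma}

\begin{proof}
Assume that $j$ is not dominated by $s$, and let $C\subseteq X^s\times X_j$ be closed and positive. We will show that
\[
S=\{x\in X^s:\{x\}\times F\subseteq C\text{ for some }F\in G_j\}
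\]
is positive. This suffices. Indeed, $\cl S$ then contains a rectangle $R$. Since $R$ is separable and $X^s$ is first countable, $R\subseteq\cl S_0$ for some countable $S_0\subseteq S$. A single $F\in G_j$ works for all $x\in S_0$, and then $R\times F\subseteq C$.

Work in the model $V^*$ generated by the coordinates of $G$ other than $j$. It contains the rectangles of $X^s$, the poset $\PP_j$ is still countably closed in it, and $G_j$ is generic over it. No sequence in $V^*$ satisfies (D1) and (D2), since it would still do so in $V[G]$. Let $F_0\in\PP_j$ force that $\dot C$ is closed and positive, and let $R_0\subseteq X^s$ be a rectangle. By density, it is enough to find $x\in R_0$ and a condition $F'\subseteq F_0$ that forces $\{x\}\times F'\subseteq\dot C$.

Choose decreasing rectangles $\langle R_\xi:\xi<\omega_1\rangle$, starting with $R_0$, such that every rectangle contains one of them. Enumerate $\T_j$ as $\{T_\xi:\xi<\omega_1\}$. Each condition $F\subseteq F_0$ forces that $\dot C$ meets $R_\xi\times F$. So we can build decreasing conditions $F_\xi$ and points $(x_\xi,y_\xi)\in R_\xi\times F_\xi$, for $\xi<\omega_1$, with
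\[
F_{\xi+1}\subseteq T_\xi\qquad\text{and}\qquad F_{\xi+1}\Vdash(x_\xi,y_\xi)\in\dot C.
\]

Fix $\gamma<\omega_1$. The tail of this sequence from $\gamma$ on satisfies (D1), so it fails (D2). Hence there is a rectangle $R^\gamma$ such that $\{y_\xi:\xi\geq\gamma,\ x_\xi\in W\}$ has large closure for every box $W$ meeting $R^\gamma$. For each such $W$, countably many indices $\xi$ already give a large closure. This is trivial if there are only countably many indices, and otherwise it follows from Lemma~\ref{basic}(3).

Apply this to the basic boxes around the points of a countable dense subset of $R^\gamma$. Every box meeting $R^\gamma$ contains one of these. We obtain a countable ordinal $b(\gamma)>\gamma$ such that
\begin{equation}\label{reflect}
\cl\{y_\xi:\gamma\leq\xi<b(\gamma),\ x_\xi\in W\}\text{ is large for every box $W$ meeting }R^\gamma.
\end{equation}

Let $\gamma_0=0$, $\gamma_{n+1}=b(\gamma_n)$ and $\delta=\sup_n\gamma_n$. Choose $x\in R_0\cap\bigcap_nR^{\gamma_n}$, and let $\langle W_n:n<\omega\rangle$ be a decreasing base of boxes at $x$. By \eqref{reflect}, the sets
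\[
H_n=\cl\{y_\xi:\gamma_n\leq\xi<\delta,\ x_\xi\in W_n\}
\]
are large. They decrease, and the sequence of them lies in $V$. By Lemma~\ref{basic}, their intersection contains a condition $F'$.

Since $H_n\subseteq F_{\gamma_n}$, the condition $F'$ extends $F_\xi$ for all $\xi<\delta$. So it forces $(x_\xi,y_\xi)\in\dot C$ for all $\xi<\delta$. By the definition of $H_n$, every point of $\{x\}\times F'$ is in the closure of these pairs. Thus $F'$ forces $\{x\}\times F'\subseteq\dot C$.
\end{proof}

By Zorn's Lemma there is a maximal subset of $I$ all of whose finite subsets are independent. Together with Lemma~\ref{dichotomy}, this gives the result of this section.

\begin{theorem}\label{filters}
The forcing $\PP$ is twin proper. In $V[G]$ there is a set $J\subseteq I$ such that every finite subset of $J$ is independent, and every $j\in I\setminus J$ is dominated by a finite subset of $J$.
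\end{theorem}

\section{Settling the bad pairs}

We now work in $V[G]$ and fix $J$ as in Theorem~\ref{filters}. The next forcing acts only on the coordinates in $J$. Domination will take care of the others.

\begin{definition}
A \emph{promise} on a finite set $s\subseteq J$ is a collection $\W$ of boxes in $X^s$ whose union is positive. A set $e\subseteq J\times\omega_1$ \emph{fits} the box $\prod_{i\in s}W_i$ if $x\in W_i$ whenever $(i,x)\in e$ and $i\in s$. We write $\W|e$ for the set of members of $\W$ that $e$ fits.

A condition in $\QQ$ is a pair $p=(e_p,\Phi_p)$, where $e_p$ is a countable subset of $J\times\omega_1$ and $\Phi_p$ is a countable set of promises. We put $q\leq p$ if
\begin{enumerate}
\item $e_q\supseteq e_p$ and $\Phi_q\supseteq\Phi_p$, and
\item for each $\W\in\Phi_p$, the collection $\W|(e_q\setminus e_p)$ is a promise and belongs to $\Phi_q$.
\end{enumerate}
\end{definition}

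The order is transitive because $(\W|e)|e'=\W|(e\cup e')$. Adding a promise to $\Phi_p$ always gives an extension of $p$. Independence is used in the following lemma.

\begin{lemma}\label{ban}
For each promise $\W$ on $s$ there is a rectangle $R\subseteq X^s$ such that every $x\in R$ lies in a box $B$ for which $\{W\in\W:B\subseteq W\}$ is a promise.
\end{lemma}

\begin{proof}
Let $C$ be the set of $x\in X^s$ for which $\bigcup\{W\in\W:x\in W\}$ is null. If $x\notin C$, then a box $B$ as in the statement exists, because $x$ has a countable base and the null sets form a $\sigma$-ideal. This box misses $C$, so $C$ is closed. It remains to show that $C$ is null.

If it is not, then it contains a rectangle $R'$, by independence. Let $D$ be a countable dense subset of $R'$. Each $W\in\W$ that meets $R'$ contains a point of $D$, and $D\subseteq C$. So $R'\cap\bigcup\W$ is null. Then $\bigcup\W$ is null, a contradiction.
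\end{proof}

\begin{lemma}\label{hit}
Let $p\in\QQ$, let $s\subseteq J$ be finite, and let $S\subseteq X^s$ be positive. There are $q\leq p$ and $x\in S$ with $(i,x_i)\in e_q\setminus e_p$ for all $i\in s$.
\end{lemma}

\begin{proof}
Take a rectangle from Lemma~\ref{ban} for each promise in $\Phi_p$. For $i\in J$, choose $F_i\in G_i$ that misses $\{x:(i,x)\in e_p\}$ and lies inside the $i$th side of each of these rectangles that has one. Choose $x_i\in F_i$ for all $i\in J$ so that $\langle x_i:i\in s\rangle\in S$, and let $e=\{(i,x_i):i\in s\}$.

If $\W\in\Phi_p$ is a promise on $t$, then $\W|e$ includes every $W\in\W$ that contains $\langle x_i:i\in t\rangle$. So $\W|e$ is a promise. Put $q=(e_p\cup e,\ \Phi_p\cup\{\W|e:\W\in\Phi_p\})$.
\end{proof}

\begin{lemma}\label{dense}
Let $p\in\QQ$, let $D\subseteq\QQ$ be dense, and let $s\subseteq J$ be finite. There is a rectangle $R\subseteq X^s$ such that, for every box $W$ meeting $R$, some $q\leq p$ in $D$ has the property that $e_q\setminus e_p$ fits $W$.
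\end{lemma}

\begin{proof}
Let $\W$ be the set of boxes for which there is no such $q$. If $\W$ were a promise, we could extend $(e_p,\Phi_p\cup\{\W\})$ to some $q\in D$. Then $\W|(e_q\setminus e_p)$ would be nonempty, contrary to the definition of $\W$. So some rectangle misses $\bigcup\W$.
\end{proof}

\begin{proposition}\label{twinproper}
$\QQ$ is twin proper.
\end{proposition}

\begin{proof}
Let $N,N',h$ be twins, let $p\in\QQ\cap N$, and let $\delta=N\cap\omega_1$. Put $J_0=J\cap N$ and $J_1=h[J_0]=J\cap N'$.

\emph{Step 1: limit points.} We choose $y_i\in X_i$ for $i\in J_0\cup J_1$ so that the following hold for each $i\in J_0$.
\begin{enumerate}
\item[(a)] $y_i\in\bigcap(G_i\cap N)$ and $y_{h(i)}\in\bigcap(G_{h(i)}\cap N')$.
\item[(b)] If $U$ is a neighborhood of $y_i$ in $X_i$, $U'$ is a neighborhood of $y_{h(i)}$ in $X_{h(i)}$, and $F\in G_i\cap N$, then $U\cap U'\cap F\cap\delta\neq\emptyset$.
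\end{enumerate}
The sets $\{i,h(i)\}$ for $i\in J_0$ are pairwise disjoint, so we can treat each $i$ separately.

Suppose first that $X_i$ is sequentially compact. By elementarity, so is $X_{h(i)}$. Let $\langle F_n:n<\omega\rangle$ be decreasing and coinitial in $G_i\cap N$, and pick $x_n\in F_n\cap\delta=h(F_n)\cap\delta$. Pass to a subsequence that converges in both spaces. Let $y_i$ and $y_{h(i)}$ be limits of it, chosen equal if $h(i)=i$. Then (a) and (b) hold.

Otherwise (II) holds in $V$ for the pair with index $i$. Choose any $y_i,y_{h(i)}\geq\delta$ satisfying (a), again equal if $h(i)=i$. Given $F\in G_i\cap N$, the model $N$ contains an $\omega$-sequence in $F$ and an ordinal $\eta<\delta$ such that the sequence converges in $X_i$ to every point $\geq\eta$. The map $h$ fixes both, so the sequence also converges in $X_{h(i)}$ to every point $\geq\eta$. This gives (b).

\emph{Step 2: the generic sequence.} List the dense open sets in $N$ as $\langle D_n:n<\omega\rangle$. We construct decreasing conditions $p_n\in N$ with $p_0=p$ and $p_{n+1}\in D_n$. We also construct open neighborhoods $U^n_i$ of $y_i$ for $i\in J_0\cup J_1$. They decrease with $n$, and for each $n$ we have $U^n_i=X_i$ for all but finitely many $i$. Start with $U^0_i=X_i$. We require that
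\begin{equation}\label{small}
x\in U^{n+1}_i\quad\text{whenever}\quad(i,x)\in(e_{p_{n+1}}\setminus e_{p_n})\cup(e_{h(p_{n+1})}\setminus e_{h(p_n)}).
\end{equation}
Use bookkeeping so that each pair $(m,\W)$ with $\W\in\Phi_{p_m}$ is considered at some stage $n\geq m$.

Suppose that stage $n$ considers $(m,\W)$, where $\W$ is a promise on $t$. Then $\W'=\W|(e_{p_n}\setminus e_{p_m})$ is a promise in $N$, and $h(\W')$ is a promise on $h[t]$ in $N'$. The rectangles given for them by Lemma~\ref{ban} can be taken in $N$ and $N'$ respectively. By (a), they contain $\langle y_i:i\in t\rangle$ and $\langle y_i:i\in h[t]\rangle$. So we can shrink finitely many of the sets $U^n_i$ to obtain sets $U^{n+1}_i$ for which
\begin{equation}\label{keep}
\Bigl\{W\in\W':\prod_{i\in t}U^{n+1}_i\subseteq W\Bigr\}\quad\text{and}\quad\Bigl\{W\in h(\W'):\prod_{i\in h[t]}U^{n+1}_i\subseteq W\Bigr\}
\end{equation}
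are both promises. If no pair is considered at stage $n$, let $U^{n+1}_i=U^n_i$.

Next choose a finite $s\subseteq J_0$ such that $U^{n+1}_i=X_i$ for $i\notin s\cup h[s]$. Let $\prod_{i\in s}F_i\in N$ be a rectangle as in Lemma~\ref{dense} for $p_n$, $D_n$ and $s$. By (b), for $i\in s$ there is
\[
x_i\in U^{n+1}_i\cap U^{n+1}_{h(i)}\cap F_i\cap\delta.
\]
Write $B_i(x,l)$ for the basic neighborhoods in $X_i$. Choose $l$ so large that, for all $i\in s$,
\[
B_i(x_i,l)\subseteq U^{n+1}_i\qquad\text{and}\qquad B_{h(i)}(x_i,l)\subseteq U^{n+1}_{h(i)}.
\]
The box $W=\prod_{i\in s}B_i(x_i,l)$ belongs to $N$ and meets the rectangle. Hence there is $p_{n+1}\leq p_n$ in $D_n\cap N$ such that $e_{p_{n+1}}\setminus e_{p_n}$ fits $W$. Applying $h$, we see that $e_{h(p_{n+1})}\setminus e_{h(p_n)}$ fits the box with sides $B_{h(i)}(x_i,l)$. So \eqref{small} holds.

\emph{Step 3: the lower bound.} Let $e=\bigcup_n(e_{p_n}\cup e_{h(p_n)})$. For $i\in J_0\cap J_1$, the sets $e_{p_n}$ and $e_{h(p_n)}$ agree in coordinate $i$. Thus $e$ agrees with $\bigcup_ne_{p_n}$ in the coordinates from $J_0$, and with $\bigcup_ne_{h(p_n)}$ in the coordinates from $J_1$.

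Let $\W\in\Phi_{p_m}$, and let $n$ be the stage at which $(m,\W)$ was considered. By \eqref{small}, the set $e\setminus e_{p_m}$ fits every box in the first collection in \eqref{keep}, and $e\setminus e_{h(p_m)}$ fits every box in the second. Therefore
\[
\W|(e\setminus e_{p_m})\qquad\text{and}\qquad h(\W)|(e\setminus e_{h(p_m)})
\]
are promises. Let $\Phi$ consist of all these promises, together with the members of all the sets $\Phi_{p_m}$ and $\Phi_{h(p_m)}$. Then $(e,\Phi)$ extends every $p_m$ and every $h(p_m)$.
\end{proof}

Let $H$ be $\QQ$-generic over $V[G]$.

\begin{lemma}\label{shoot}
Suppose that in $V[G]$, $\W$ is a promise on $s$ and $\langle S_\eta:\eta<\omega_1\rangle$ is a sequence of positive subsets of $X^s$. In $V[G][H]$ there are points $x^\eta\in S_\eta$ such that each initial segment of $\langle x^\eta:\eta<\omega_1\rangle$ is contained in a single member of $\W$.
\end{lemma}

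\begin{proof}
By density there is $p\in H$ with $\W\in\Phi_p$. By Lemma~\ref{hit}, for each $\eta$ there are $x^\eta\in S_\eta$ and $q_\eta\leq p$ in $H$ with $(i,x^\eta_i)\in e_{q_\eta}\setminus e_p$ for all $i\in s$. Given $\delta<\omega_1$, let $q\in H$ extend $p$ and all $q_\eta$ for $\eta<\delta$. Any member of $\W|(e_q\setminus e_p)$ contains $x^\eta$ for all $\eta<\delta$.
\end{proof}

We can now state what the two forcings accomplish together.

\begin{theorem}\label{settle}
Assume {\sf CH}. The forcing $\PP$ is twin proper, and it forces that $\dot\QQ$ is twin proper. In the extension by $\PP*\dot\QQ$, every relevant pair from $V$ is settled for every open cover from $V$.
\end{theorem}

\begin{proof}
Only the last assertion remains. A relevant pair that is not bad already has a sequence satisfying (S1). So consider $(X_j,\T_j)$ with $j\in I$, and an open cover $\U$ of $X_j$.

Suppose $j\in J$. Then $\U\setminus\{\emptyset\}$ is a promise on $\{j\}$. Enumerate $\T_j$ as $\{T_\nu:\nu<\omega_1\}$, and apply Lemma~\ref{shoot} to the positive sets $S_\eta=\bigcap_{\nu\leq\eta}T_\nu$. This gives an escaping sequence satisfying (S2).

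Suppose $j\notin J$, and let $\langle(x_\xi,y_\xi):\xi<\omega_1\rangle$ witness that $j$ is dominated by a finite $s\subseteq J$. The boxes in (D2) form a promise $\W$, and the sets $S_\eta=\{x_\xi:\xi\geq\eta\}$ are positive by (D1). Lemma~\ref{shoot} gives ordinals $\xi(\eta)\geq\eta$ such that each initial segment of $\langle x_{\xi(\eta)}:\eta<\omega_1\rangle$ lies in some $W\in\W$. The sequence $\langle y_{\xi(\eta)}:\eta<\omega_1\rangle$ escapes. Each of its initial segments lies in a set $\{y_\xi:x_\xi\in W\}$ with $W\in\W$, and the closure of that set is not large. So (S1) holds.
\end{proof}

\section{Building the model}

We use the following results of Shelah \cite[Chapter VIII, \S2]{Sh}; see also \cite[\S5.4]{Ab}.

\begin{proposition}\label{pic}
\leavevmode
\begin{enumerate}
\item A proper forcing of size $\aleph_1$ satisfies the $\aleph_2$-p.i.c.
\item Assume {\sf CH}. Let $\RR_\alpha$, where $\alpha\leq\omega_2$, be the limit of a countable support iteration of length $\alpha$ in which each iterand is forced to be proper and to satisfy the $\aleph_2$-p.i.c. Then $\RR_\alpha$ is proper and has the $\aleph_2$-chain condition. If $\alpha<\omega_2$, then $\RR_\alpha$ satisfies the $\aleph_2$-p.i.c.\ and preserves {\sf CH}.
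\end{enumerate}
\end{proposition}

Start with a model $V$ of {\sf CH}, and define a countable support iteration $\langle\RR_\alpha:\alpha\leq\omega_2\rangle$ as follows. Write $V_\alpha$ for the extension by $\RR_\alpha$.
\begin{itemize}
\item If $\lambda<\omega_2$ has cofinality $\omega_1$, then at stages $\lambda$ and $\lambda+1$ we force with $\PP$ and $\QQ$, for the bad pairs of $V_\lambda$. At stages $\lambda+2$ and $\lambda+3$ we do the same for the bad pairs of $V_{\lambda+2}$.
\item At all other stages we use Mathias forcing.
\end{itemize}
By induction, using Proposition~\ref{pic} and Theorem~\ref{settle}, {\sf CH} holds in $V_\alpha$ for all $\alpha<\omega_2$, and each iterand is proper and satisfies the $\aleph_2$-p.i.c. So $\RR_{\omega_2}$ preserves all cardinals, and every subset of $\omega_1$ in $V_{\omega_2}$ belongs to an earlier model.

\begin{lemma}\label{mathias}
Suppose that $\lambda<\omega_2$ has cofinality $\omega_1$, and that $\A$ is a family in $V_\alpha$ for some $\alpha<\lambda$. Then $\A$ is tame in $V_\lambda$ and in $V_{\lambda+2}$.
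\end{lemma}

\begin{proof}
The two models have the same countable sequences of ordinals, so it suffices to consider $V_\lambda$. A countable support iteration of proper forcings adds no new reals at a limit stage of uncountable cofinality. Hence any sequence $\langle c^n:n<\omega\rangle$ of $\A$-chains in $V_\lambda$ belongs to $V_\beta$ for some stage $\beta\in[\alpha,\lambda)$ at which Mathias forcing is used.

Let $L$ be the Mathias real added at that stage, and let $g$ be its increasing enumeration. Then $L$ is almost contained in, or almost disjoint from, each subset of $\omega$ in $V_\beta$. Also, $g$ eventually dominates each function in $\omega^\omega\cap V_\beta$.

Fix $A\in\A$. Let $f(n)$ be the least $k$ such that $c^n_k$ is contained in $A$ or disjoint from $A$, and let $u=\{n:c^n_{f(n)}\subseteq A\}$. Both $f$ and $u$ are in $V_\beta$. Therefore either $c^n_{g(n)}\subseteq A$ for almost all $n\in L$, or $c^n_{g(n)}\cap A=\emptyset$ for almost all $n\in L$. So the sets in \eqref{tame} form an $\A$-chain.
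\end{proof}

\begin{theorem}\label{main}
Assume {\sf CH} and $2^{\aleph_1}>\aleph_2$. There is a proper forcing with the $\aleph_2$-chain condition that forces all of the following.
\begin{enumerate}
\item $2^{\aleph_0}=\aleph_2<2^{\aleph_1}$.
\item The principle $\circledcirc$ holds, and so do all the conclusions of Proposition~\ref{power}. In particular, there are no compact S-spaces.
\item Every compact space of countable tightness and character at most $\aleph_1$ is Fr\'echet.
\end{enumerate}
\end{theorem}

\begin{proof}
We use $\RR_{\omega_2}$. Each real appears in an intermediate model of {\sf CH}, and reals are added cofinally often, so $2^{\aleph_0}=\aleph_2$. Cardinals are preserved, so $2^{\aleph_1}>\aleph_2$. By Proposition~\ref{reduction}, it remains to verify $(\dagger)$.

Let $\A$ be a family in $V_{\omega_2}$. Choose $\lambda<\omega_2$ of cofinality $\omega_1$ such that $\A$ appears before stage $\lambda$. If $V_{\omega_2}$ has an $\A$-tall set, arrange that one such set also appears before stage $\lambda$. By Lemma~\ref{mathias} and Theorem~\ref{settle}, Proposition~\ref{translate} applies to $\A$ for the extension $V_\lambda\subseteq V_{\lambda+2}$, and again for $V_{\lambda+2}\subseteq V_{\lambda+4}$. Note that $\A$-free sequences remain $\A$-free in later models, and that uncountable sets remain uncountable.

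A set in $V_\lambda$ that is $\A$-tall in $V_{\omega_2}$ is also $\A$-tall in $V_\lambda$. So Proposition~\ref{translate}(1) gives $(\dagger_1)$.

By Proposition~\ref{translate}(2), the model $V_{\lambda+2}$ contains either an uncountable set meeting each member of $\A$ in a finite set, or an $\A$-tall set. In the second case, Proposition~\ref{translate}(1) gives an $\A$-free sequence in $V_{\lambda+4}$. This proves $(\dagger_2)$.
\end{proof}

The hypothesis of Theorem~\ref{main} is obtained by adding $\aleph_3$ Cohen subsets of $\omega_1$ to a model of {\sf GCH}, so no large cardinals are needed. Adding more of them makes $2^{\aleph_1}$ arbitrarily large.

\section{Questions}

We close with three questions that the construction leaves open. Complete regularity was used only in Proposition~\ref{reduction}, and it is automatic for the compact, locally compact and normal spaces considered above.

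\begin{question}
Is $2^{\aleph_0}<2^{\aleph_1}$ consistent with the version of $\circledcirc$ for all regular countably compact spaces?
\end{question}

Theorem~\ref{main}(3) is a form of the Moore--Mr\'owka statement for spaces of small character. The restriction is there because a family has to appear before the Mathias reals that make it tame.

\begin{question}
Is $2^{\aleph_0}<2^{\aleph_1}$ consistent with there being no compact S-spaces and, at the same time, all compact spaces of countable tightness being sequential?
\end{question}

Szentmikl\'ossy's work has a second half, concerning L-spaces (regular spaces that are hereditarily Lindel\"of but not hereditarily separable). The proof of Proposition~\ref{power}(3) shows that under $2^{\aleph_0}<2^{\aleph_1}$ no compact L-space has a hereditarily normal square, but our forcing does not address their existence.

\begin{question}
Is $2^{\aleph_0}<2^{\aleph_1}$ consistent with there being no compact L-spaces?
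\end{question}

\end{document}
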